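# The KP-I equation on the half-plane: global well-posedness and a Marchenko representation for large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantzavinos and Fokas derived a spectral representation for KP-I on the half-plane. They assumed that a solution exists and that certain linear integral equations are uniquely solvable. We prove a representation theorem with neither assumption. The nonhomogeneous Dirichlet and Neumann problems are globally well-posed in the energy space, with unconditional uniqueness. For regular data of any size, the solution is recovered from its initial and boundary values by linear equations, without discrete spectral data.

## 1. Introduction

We study
$$q_t+q_{xxx}+3(q^2)_x-3\partial_x^{-1}q_{yy}=0,\qquad (x,y)\in\Omega=\mathbb R\times(0,\infty),\quad t>0. \tag{1}$$

### Known results

Mantzavinos and Fokas [1] represent $q$ through transforms of $q|_{t=0}$, $q|_{y=0}$ and $q_y|_{y=0}$. They assume a smooth decaying solution, and they use unique solvability of the eigenfunction equations without proof. Gudkova and Habibullin [2] construct explicit half-plane solutions for special boundary conditions.

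The boundary well-posedness results I know concern other KP equations and are local in time. Merlet and Paumond [3] obtain weak solutions of KP-II. Erdoğan, Gürel and Tzirakis [4] solve the Dirichlet problem on $\Omega$ for fifth-order KP-II. They leave open uniqueness, global existence and third-order dispersion.

On the whole plane, KP-I is globally well-posed in the energy space by Ionescu, Kenig and Tataru [5], and unconditionally so by Guo and Molinet [6]. Even reflection then solves the homogeneous Neumann problem, and the nonhomogeneous one is close to the forced problem in [6]. The Dirichlet problem does not reduce in this way, because odd reflection produces the nonlinearity $\operatorname{sgn}(y)(q^2)_x$.

Rigorous inverse scattering on the plane is due to Zhou [7]; see also [8]. There one either imposes a small-norm condition or must account for poles of the eigenfunctions.

### New results

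Write $\|\cdot\|$ for the $L^2$ norm, $H^{s,0}=L^2_yH^s_x$, and $Df=\partial_x^{-1}f_y$. The energy space $E$ consists of the real functions on $\Omega$ with
$$\|f\|_E^2=\|f\|^2+Q(f)<\infty,\qquad Q(f)=\tfrac12\|f_x\|^2+\tfrac32\|Df\|^2 .$$

A *solution* is any $q\in L^\infty(0,T;E)$ with $q_t+q_{xxx}+3(q^2)_x=3(Dq)_y$ in distributions. Since $E\subset L^4$, a solution is weakly continuous in $E$, and $Dq\in H^1_y(H^{-2}(\mathbb R\times(0,T)))$. So $q_0=q|_{t=0}$, $g=q|_{y=0}$ and $\gamma=Dq|_{y=0}$ are defined. We prescribe one boundary value:
$$\text{(D)}\quad g=\beta_x,\qquad\text{or}\qquad \text{(N)}\quad \gamma=\beta\quad(\text{that is, } q_y|_{y=0}=\beta_x).$$

Let $\tilde\beta(\xi,\tau)$ be the Fourier transform of $\beta(x,t)$, and let $r=|(\tau-\xi^3)/(3\xi)|^{1/2}$. Put $\kappa=|\xi|r$ if $\xi(\tau-\xi^3)<0$, and $\kappa=i\xi r$ otherwise. Put $c=i\xi\tilde\beta$ for (D) and $c=-i\xi\tilde\beta/\kappa$ for (N). Let $\mathcal B$ be the space of real $\beta\in L^2(\mathbb R^2)$ with
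$$\|\beta\|_{\mathcal B}=\Big(\iint r(1+\xi^2+r^2)|c|^2\Big)^{1/2}+\iint(1+|\xi|+|\tau|)|c|<\infty .$$
It contains all real Schwartz functions, because the singularities $|\xi|^{-1/2}$ and $|\tau-\xi^3|^{-1/2}$ are locally integrable.

Call the data *regular* if $\beta$ is Schwartz, $yq_0\in L^2$, and $q_0\in E\cap H^{s,0}$ for all $s$. Any Schwartz $q_0$ with $\int q_0\,dx\equiv0$ qualifies.

**Theorem 1.** *Let $q_0\in E$, $\beta\in\mathcal B$ and $T>0$. For (D), assume $q_0(x,0)=\beta_x(x,0)$.*

*(a) There is exactly one solution. It lies in $C([0,T];E)$, and in that space it depends continuously on $(q_0,\beta)\in E\times\mathcal B$.*

*(b) For every $0<\theta<1$, on bounded sets of data,*
$$\sup_{[0,T]}\|q_1-q_2\|\le C\big(\|q_1(0)-q_2(0)\|+\|\beta_1-\beta_2\|_{\mathcal B}\big)^\theta .$$

*(c) For regular data, $q\in C([0,T];H^{s,0})$ for all $s$, and $yq\in L^\infty(0,T;L^2)$.*

The Lax pair of (1) is $\psi_y=\mathsf A\psi$, $\psi_t=\mathsf B\psi$, where $\partial=\partial_x$ and
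$$\mathsf A=-i(\partial^2+q),\qquad \mathsf B=-4\partial^3-6q\partial-3q_x-3iDq .$$
Let $\Psi(y,t)$ be the unitary propagator of $\mathsf A$ on $L^2(\mathbb R)$ with $\Psi(0,t)=I$. Set
$$S(t)=\lim_{y\to\infty}e^{iy\partial^2}\Psi(y,t).$$
Thus $S(0)$ depends only on $q_0$.

Fix $\varrho\in C_c^\infty(0,1)$ with integral $1$, and write $f^\epsilon(t)=\int\varrho(s)f(t+\epsilon s)\,ds$. Let $V^\epsilon(t)$ be the propagator from time $0$ of the boundary operator
$$-4\partial^3-6g^\epsilon\partial-3g^\epsilon_x-3i\gamma^\epsilon .$$

Call a Hilbert–Schmidt (HS) operator *upper* if its kernel $M(x,x')$ vanishes for $x'<x$. Call it *raising* if its kernel $\widehat M(k',k)$ in the Fourier representation vanishes for $k'<k$.

**Theorem 2.** *Let $q$ be the solution with regular data of any size, and let $t\ge0$.*

*(a) (Global relation.) The limit $V(t)=\lim_{\epsilon\to0}V^\epsilon(t)$ exists in operator norm, and*
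$$S(t)=e^{-4t\partial^3}S(0)V(t)^{-1}.$$

*(b) There is an upper HS operator $M_0$ such that $S(t)(I+M_0)-I$ is HS and raising.*

*(c) For any such $M_0$, let $F(x,x';y)$ be the kernel of*
$$e^{-iy\partial^2}\big[(I+M_0)^*(I+M_0)\big]^{-1}e^{iy\partial^2}-I.$$
*For each $y\ge0$, the equation*
$$M(x,x';y)+F(x,x';y)+\int_x^\infty M(x,s;y)F(s,x';y)\,ds=0,\qquad x'>x, \tag{2}$$
*has a unique square-integrable solution. Moreover $q=2\partial_x[M(x,x;y)]$, in the sense that*
$$q(x,y,t)=\lim_{\lambda\to\infty}2\partial_x\int_0^\infty\lambda e^{-\lambda s}M(x,x+s;y)\,ds\quad\text{in }\mathcal D'(\Omega). \tag{3}$$

Formula (3) replaces the $\bar\partial$ formula of [1], which I neither use nor verify. As in [1], the representation involves both boundary values. Theorem 1 shows that the prescribed one determines the other, but I do not give a linear procedure for that step.

**Methods and credit.** Theorem 1 uses the trilinear estimate of [5] and the short-time method of [10, 6]. The new point is that the Dirichlet boundary costs at most a logarithm (Lemma 5). That loss is absorbed in the spirit of Yudovich's uniqueness argument.

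Equation (2) comes from the dressing method [11]. The new point in Theorem 2 is that the freedom to choose the eigenfunction at $y=0$ removes all poles. Lemma 7 adapts a frequency splitting from [12]. For a one-dimensional analogue of this phenomenon, see [15, §7.3].

## 2. Preliminaries

A hat denotes the Fourier transform in $x$, or in the variables indicated. Let $P_N$, $P_{<N}$ and $P_{\ge N}$ be the sharp cutoffs to $N\le|\xi|<2N$, $|\xi|<N$ and $|\xi|\ge N$. Sums over $N$ are dyadic. Constants may depend on $T$ and on bounds for $\|\beta\|_{\mathcal B}$ and $\|q\|_{L^\infty E}$.

**Embeddings.** From $\sup_y|\hat f|^2\le2|\xi|\,\|\hat f\|_{L^2_y}\|\widehat{Df}\|_{L^2_y}$ we get
$$\|P_{<N}f\|_\infty\lesssim\int_{|\xi|<N}\sup_y|\hat f|\,d\xi\lesssim N^{1/2}Q(f)^{1/2}. \tag{4}$$
Interpolating with $\|P_Nf\|\le N^{-1}\|f_x\|$ gives
$$\|P_{\ge N}f\|_4\lesssim N^{-1/4}Q(f)^{1/2},\qquad \|f\|_3^3\lesssim\|f\|^{3/2}Q(f)^{3/4}. \tag{5}$$
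For the second bound, split at $N=Q(f)^{1/2}/\|f\|$. Also $E$ embeds compactly in $L^2_{\rm loc}$, since $P_{<N}E\subset H^1$.

**Lifting the boundary datum.** Define
$$G=(2\pi)^{-2}\iint e^{ix\xi+it\tau-\kappa y}c\,d\xi\,d\tau .$$
This is a real solution of the linearised equation with the prescribed boundary value.

For fixed $\xi$, change variables from $\tau$ to $|\kappa|$ on each branch; the Jacobian is $6r$. Plancherel's theorem and the $L^2$ boundedness of the Laplace transform give $\|G(t)\|^2\lesssim\iint r|c|^2$. The operators $\partial_x$ and $D$ multiply $|c|$ by $|\xi|$ and $r$. Hence $G\in C_tE\cap C^1_tL^\infty$, and
$$\|G\|_{L^\infty E}+\|G\|_\infty+\|G_x\|_\infty+\|G_t\|_\infty\lesssim\|\beta\|_{\mathcal B}. \tag{6}$$
If $\beta$ is Schwartz, then also $G\in C_tH^{s,0}$ and $\sup_{y,t}\int\langle\xi\rangle^s|\hat G|\,d\xi<\infty$ for all $s$.

**Duhamel's formula.** Let $W(t)$ be the multiplier $e^{it\omega}$ on $\mathbb R^2$, where $\omega(\xi,\eta)=\xi^3+3\eta^2/\xi$. Extend functions on $\Omega$ oddly in $y$ for (D) and evenly for (N). Then $W$ induces a group $U(t)$ on $\Omega$. It is unitary on $L^2$ and on $E_*$, where $E_*=\{f\in E:f|_{y=0}=0\}$ for (D) and $E_*=E$ for (N).

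Say that $u$ *has source* $\mathsf f$ if
$$u(t)=U(t)u(0)+\int_0^tU(t-s)\partial_x\mathsf f(s)\,ds .$$
Then $q$ solves the boundary value problem exactly when $v=q-G$ lies in $L^\infty E_*$ and has source $-3q^2$. Indeed, the homogeneous boundary condition says precisely that the reflected $v$ and $Dv$ produce no delta function under $\partial_y$.

Suppose $u\in L^\infty H^{1,0}$ is real and has source $\mathsf f\in L^\infty L^2$. For a bounded, real, even multiplier $m$ in $\xi$,
$$\tfrac{d}{dt}\langle mu,u\rangle=-2\langle \mathsf f,mu_x\rangle. \tag{7}$$
To see this, apply $P_{<N}$ and let $N\to\infty$.

We use Saut's Strichartz estimate [9]:
$$\|W(t)f\|_{L^p_tL^b_{x,y}}\lesssim\|f\|,\qquad \tfrac1p+\tfrac1b=\tfrac12,\quad 2\le b<\infty. \tag{8}$$
The one-dimensional $L^4_tL^\infty_y$ Schrödinger estimate, applied for each $\xi$, also gives
$$\Big\|\int_{|\xi|<K}\sup_y|\widehat{U(t)f}|\,d\xi\Big\|_{L^4_t}\lesssim K^{3/4}\|f\|. \tag{9}$$

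**Lemma 3.** *Every solution satisfies $\|q\|_{L^{5/2}(0,T;L^\infty)}\lesssim1$.*

*Proof.* Let $N\ge1$ and $v_N=P_Nv$. Splitting $q$ at frequency $N/2$ and using (4) and (5) gives $\|P_N(q^2)\|\lesssim N^{-1/2}$.

On a time interval of length $N^{-3/2}$, Duhamel's formula and (8) therefore give $\|v_N\|_{L^{9/4}L^{18}}\lesssim N^{-1}$. Summing over such intervals,
$$\int_0^T\|v_N\|_{18}^{9/4}\,dt\lesssim N^{-3/4}.$$

Now combine $\sup_y|f|^{10}\le10\|f\|_{L^{18}_y}^9\|f_y\|_{L^2_y}$, Bernstein's inequality in $x$, and $\|\partial_yv_N\|\lesssim N$. They give $\|v_N\|_\infty^{10}\lesssim N^2\|v_N\|_{18}^9$. Thus $\int_0^T\|v_N\|_\infty^{5/2}\lesssim N^{-1/4}$. Sum over $N$, and use (4) and (6) for $P_{<1}v$ and $G$. ∎

## 3. A trilinear estimate on the half-plane

Let $N_1,N_2,N_3\ge1$ and $P=N_1N_2N_3$. Write $\zeta_j=(\xi_j,\eta_j)$. On the set $\zeta_1+\zeta_2+\zeta_3=0$, put $\Phi=\sum\omega(\zeta_j)$. The next lemma is a form of the estimate in [5, §5], and the proof follows their idea.

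**Lemma 4.** *For nonnegative $\Theta\in L^2(\mathbb R^3)$ and $h_2,h_3\in L^2(\mathbb R^2)$,*
$$\int_{\substack{N_j\le|\xi_j|<2N_j\\ |\Phi|\le L}}\Theta(\Phi,\zeta_1)h_2(\zeta_2)h_3(\zeta_3)\,d\zeta_2\,d\zeta_3\lesssim\min(1,L/P)^{1/2}\|\Theta\|\|h_2\|\|h_3\|.$$

*Proof.* The bound with factor $1$ follows from Plancherel and (8) with $p=b=4$. So assume $\delta=L/P$ is small. By symmetry assume $N_3\le N_2$.

Put $s_j=\eta_j/\xi_j$, and define $\rho$ by $s_2-s_1=\rho\xi_3$. Then
$$s_3-s_2=\rho\xi_1,\qquad \Phi=3\xi_1\xi_2\xi_3(1-\rho^2).$$
Hence $|\rho-\varepsilon|\le\delta$ for a sign $\varepsilon$, which we fix.

The quantities $b_2=s_2-\varepsilon\xi_2$ and $b_3=s_3+\varepsilon\xi_3$ differ by at most $2\delta N_1$. By almost orthogonality we may restrict $b_2$ to an interval $J$ of length $\delta N_1$. By Cauchy–Schwarz it then suffices to prove
$$\int\Theta(\Phi,\zeta_1)^2\,1_{b_2\in J}\,d\zeta_1\,d\zeta_2\lesssim\delta\|\Theta\|^2$$
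over the same region.

Replace $\eta_2$ by $\Phi$, using $|\partial\Phi/\partial\eta_2|=6|\rho\xi_1|\ge N_1$. For fixed $(\Phi,\zeta_1)$ we have $b_2=s_1+\rho\xi_3-\varepsilon\xi_2$ and
$$2\rho\,\frac{d\rho}{d\xi_2}=(1-\rho^2)\Big(\frac1{\xi_2}-\frac1{\xi_3}\Big).$$
So $db_2/d\xi_2=-2\varepsilon+O(\delta)$ on each of the at most four allowed $\xi_2$-intervals. Thus $\xi_2$ ranges over a set of measure $O(\delta N_1)$, which proves the bound. ∎

For $|\sigma(\xi_1,\xi_2,\xi_3)|\le1$, define
$$\Lambda(u_1,u_2,u_3)=\int_0^\infty\!\!\int_{\xi_1+\xi_2+\xi_3=0}\sigma\prod_j\hat u_j(\xi_j,y)\,d\xi_2\,d\xi_3\,dy .$$

**Lemma 5.** *If $f_j=P_{N_j}f_j$ and $J$ is an interval of length at most $1$, then*
$$\Big|\int_J\Lambda(Uf_1,Uf_2,Uf_3)\,dt\Big|\lesssim P^{-1/2}\log(2P)\prod\|f_j\|.$$

*Proof.* By (9) the form is continuous on $(L^2)^3$, so we may take the reflected $f_j$ to be Schwartz. Put $\phi(t)=W(-t)1_{y>0}W(t)f_1$ for (D), and $\phi=f_1/2$ for (N). In both cases $\Lambda$ equals the corresponding whole-plane form of $(W\phi,Wf_2,Wf_3)$. We claim that
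$$\int_{\mathbb R}\|\phi(t+h)-\phi(t)\|^2\,dt\lesssim|h|\,\|f_1\|^2. \tag{10}$$

Only (D) needs proof. The claim is invariant under rescaling time. So, fixing $\xi$, it suffices to treat $u=e^{it\partial_y^2}f$ with $f$ odd, and $\phi=e^{-it\partial_y^2}(1_{y>0}u)$. Since $u(0,t)=0$, integration by parts gives
$$\partial_t\hat\phi(t,\eta)=-ie^{it\eta^2}u_y(0,t)=\frac1{2\pi}\int_0^\infty e^{it(\eta^2-\lambda)}\hat f(\sqrt\lambda)\,d\lambda .$$
The set $\{\eta:|\eta^2-\lambda|\le L\}$ has measure at most $4L/\sqrt\lambda$. So the part of $\partial_t\phi$ with time frequency $|\tau|\le L$ has squared $L^2$ norm $O(L\|f\|^2)$. Multiplying by $\min(h^2,\tau^{-2})$ and summing dyadically proves (10).

Since $\|\phi(t)\|\lesssim\|f_1\|$, estimate (10) also holds for $1_J\phi$. Set
$$\Theta(\tau,\zeta)=\Big|\int_Je^{it\tau}\hat\phi(t,\zeta)\,dt\Big|.$$
Then $\|\Theta\|\lesssim\|f_1\|$, and taking $h=1/L$ gives $\|1_{L\le|\tau|\le2L}\Theta\|\lesssim L^{-1/2}\|f_1\|$. By Lemma 4, the form is bounded by a constant times $\prod\|f_j\|$ times
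$$\sum_{L\ge1}L^{-1/2}\min(1,L/P)^{1/2}\lesssim P^{-1/2}\log(2P).\qquad∎$$

If $u$ has source $\mathsf f$, extend it to $[-1,0]$ with zero source, and put
$$e[u](t)=\|u(t)\|+\|\mathsf f(t)\|,\qquad [u]_t=\|u\|_{L^\infty(0,t;L^2)}+\|\mathsf f\|_{L^{5/2}(0,t;L^2)}.$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator in time.

**Lemma 6.** *Let $u_j=P_{N_j}u_j$ have sources $\mathsf f_j=P_{N_j}\mathsf f_j$. Suppose $N_1=\min N_j$, and let $N=\max N_j$. Then*
$$\Big|\int_0^t\Lambda(u_1,u_2,u_3)\Big|\lesssim N_1^{-1/10}\log(2N)\,[u_1]_t\int_{-1}^te[u_2]\,\mathcal M\big(1_{[-1,t]}e[u_3]\big).$$
*The last integral is $O\big(\int_{-1}^t(e[u_2]^2+e[u_3]^2)\big)$.*

*Proof.* The form vanishes unless $N_2\sim N_3\sim N$. Cover $[0,t]$ by disjoint intervals $J\subset[-1,t]$ of length $1/N$.

On $J$, Duhamel's formula writes $u_j$ as a superposition of free solutions, each cut off to a half-line in time. Their total $L^2$ mass is $O(A_j)$, where
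$$A_j=\|u_j(\inf J)\|+N_j\int_J\|\mathsf f_j\|.$$
An intersection of intervals is an interval. So by Lemma 5, $J$ contributes $O(N_1^{-1/2}N^{-1}\log(2N)A_1A_2A_3)$.

Hölder's inequality gives $A_1\le N_1^{2/5}[u_1]_t$. Duhamel's formula gives $A_j\lesssim N\int_Je[u_j]$. Now sum over $J$. The last assertion is the maximal theorem in $L^2$. ∎

## 4. Proof of Theorem 1

### Uniqueness and stability

Let $q_j=v_j+G_j$ be two solutions, and let $d$ be the distance between their data appearing in (b). Put
$$w=v_1-v_2,\qquad Z=\partial_x(v_1+v_2),\qquad a=1+\|q_1\|_\infty+\|q_2\|_\infty .$$
By Lemma 3, $a\in L^{5/2}$. For $R\ge2$, let
$$Y(t)=d+R^{-1/2}+\sup_{[0,t]}\|w\|.$$
On $[-1,0)$ set $a=1$ and $Y=Y(0)$.

The source of $w$ is $-3(q_1+q_2)(w+G_1-G_2)$. So (6) and (7) give
$$\tfrac d{dt}\|w\|^2=-3\int_\Omega Zw^2+O(Y^2). \tag{11}$$

This source is $O(aY)$ in $L^2$ and $O(a)$ in $H^{1,0}$. The source of $Z$ is $O(a)$ in $L^2$. Writing $e_N=e[P_Nw]$ and $z_N=e[P_NZ]$ for $N\ge1$, we get
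$$\sum e_N^2\lesssim a^2Y^2,\qquad \sum(N^2e_N^2+z_N^2)\lesssim a^2,\qquad [P_Nw]_t\lesssim Y(t),\qquad [P_NZ]_t\lesssim1 .$$
Splitting the sum at $N=R$ gives
$$\sum\log^j(2N)\,e_N^2\lesssim(\log R)^ja^2Y^2,\qquad j=1,2. \tag{12}$$

Fix a dyadic $K\ge1$. Write $f^\flat=P_{<K}f$ and $f^\sharp=f-f^\flat$, so that
$$Zw^2=Z^\flat w^2+Z^\sharp w^\flat(w+w^\sharp)+Z^\sharp(w^\sharp)^2 .$$
Integrate over $\Omega\times(0,t)$. By (4), the first term contributes at most $C_K\int_0^tY^2$. By (9), the second contributes at most
$$CY(t)\|w^\flat\|_{L^1(0,t;L^\infty)}\le C_KY(t)\Big(Y(0)+\int_0^taY\Big).$$

Decompose the third term dyadically and apply Lemma 6 and (12). The two highest frequencies are comparable, and there are two cases.

- If $Z$ has the lowest frequency, the total is $\lesssim K^{-1/10}\log R\int_{-1}^ta^2Y^2$.
- If a factor $w$ has the lowest frequency, the total is $\lesssim K^{-1/10}(\log R)\,Y(t)\int_{-1}^taz^\star Y$. Here $z^\star=\big(\sum(\mathcal M(1_{[-1,T]}z_N))^2\big)^{1/2}$, which is bounded in $L^2$.

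Let $b=a^2+az^\star$, so that $\|b\|_{L^1(-1,T)}\lesssim1$. Integrate (11), take the supremum in time, and divide by $Y(t)$:
$$Y(t)\le C_KY(0)+\big(C_K+CK^{-1/10}\log R\big)\int_{-1}^tbY .$$
Here $C$ is independent of $K$ and $R$, and $C_K$ is independent of $R$. Gronwall's inequality gives
$$Y(T)\le C_KR^{CK^{-1/10}}(d+R^{-1/2}).$$
Take $K$ large. If $d=0$, letting $R\to\infty$ proves uniqueness. Otherwise $R=2+d^{-2}$ proves (b), given the bound on $\|q\|_{L^\infty E}$ obtained next.

### Existence

Let $J_n$ be the Fourier cutoff to $\{1/n\le|\xi|\le n,\ |\eta|\le n\}$, acting on reflected functions. Let $v_n\in J_nL^2$ have initial value $J_n(q_0-G(0))$ and source $-3J_n(v_n+G)^2$. This is an ordinary differential equation with Hamiltonian
$$H(t,v)=Q(v)-\int(v^3+3Gv^2+3G^2v).$$
Therefore $v=v_n$ satisfies
$$\tfrac d{dt}\|v\|^2=-\int(6G_xv^2+12GG_xv),\qquad \tfrac d{dt}H=-\int(3G_tv^2+6GG_tv). \tag{13}$$
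By (6), the first identity bounds $\|v_n\|$ on $[0,T]$, and then the second bounds $H$. By (5), $Q(v_n)\le C+CQ(v_n)^{3/4}$. So $v_n$ exists on $[0,T]$ and is bounded in $E_*$ in terms of the data.

The functions $U(-t)v_n(t)$ are uniformly Lipschitz in $H^{-1,0}$. Along a subsequence, $v_n(t)\to v(t)$ weakly in $E_*$ and strongly in $L^2_{\rm loc}$, for every $t$. We can pass to the limit in Duhamel's formula, so $q=v+G$ is a solution.

### Continuity

By (7), $v$ satisfies the first identity in (13). Subtract it from the identity for $v_n$ and use weak convergence. Then $\ell(t)=\limsup\|v_n(t)-v(t)\|^2$ satisfies $\ell(t)\le C\int_0^t\ell$. So $v_n(t)\to v(t)$ in $L^2$, and by (5) in $L^3$.

Lower semicontinuity of $Q$ now gives the integrated second identity in (13) for $v$, with "$\le$" in place of "$=$".

Our arguments used only that $G$ is a linear solution with the regularity in (6). This is preserved by the symmetry $(x,t)\mapsto(-x,t_1-t)$. Solving backwards from $t_1$ and using uniqueness gives the opposite inequality.

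So both identities hold for $v$, and $\|v(t)\|_E$ is continuous. Together with weak continuity, this gives $v\in C([0,T];E)$.

Suppose a sequence of data converges in $E\times\mathcal B$. By (b) and (5), the corresponding $v^j$ converge to $v$ in $C_t(L^2\cap L^3)$. By (13), $Q(v^j)\to Q(v)$ uniformly in time. Hence $v^j(t_j)\to v(t)$ in $E$ whenever $t_j\to t$. This completes (a).

### Regularity

Take regular data and an integer $s\ge2$. Constants may now depend on $s$ and on higher norms of the data. For dyadic $R\ge2$, put
$$m(\xi)=\min(\langle\xi\rangle,R)^{2s},\qquad \|f\|_m^2=\langle mf,f\rangle,\qquad X=1+\|v\|_m^2 .$$
Then $X(0)$ is bounded independently of $R$, and $X'=6\langle q^2,mv_x\rangle$. Expand $q^2=v^2+2Gv+G^2$.

The $G^2$ term is $O(X)$. Write $m_j=m(\xi_j)$. Since $|(\xi m)'|\lesssim m$, on $\sum\xi_j=0$ we have
$$|\xi_1m_1+\xi_2m_2|\lesssim\langle\xi_3\rangle^{s+1}(m_1m_2)^{1/2},\qquad \Big|\sum\xi_jm_j\Big|\lesssim\min|\xi_j|\,\max m_j .$$
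After symmetrisation, the first bound shows that the $Gv$ term is $O(X)$.

The symmetrised $v^2$ term has symbol a constant times $\sum\xi_jm_j$. By (4), its part with $\min|\xi_j|<K$ is at most $C_KX$. For the remaining part, apply Lemma 6. Since $N_1[P_{N_1}v]_t\lesssim1$, its time integral is
$$\lesssim K^{-1/10}\int_{-1}^t\sum m(N)\log(2N)\,e[P_Nv]^2. \tag{14}$$

We have $\|q^2\|_m\lesssim\|q\|_\infty\|q\|_m$ uniformly in $R$. To see this, split $q=q'+q''$ with a smooth cutoff at $|\xi|\sim R$. Use the tame $H^s_x$ product estimate for $(q')^2$, and $\|\cdot\|_m\le R^s\|\cdot\|$ for $q''(q+q')$.

So, with $a=1+\|q\|_\infty$ extended as before,
$$\sum m(N)e[P_Nv]^2\lesssim a^2X,\qquad \sum N^2e[P_Nv]^2\lesssim a^2 .$$
For $N>R^{2s}$ we have $m(N)\log(2N)\lesssim N^2$. Hence (14) is $\lesssim K^{-1/10}\log R\int_{-1}^ta^2X$.

With $K$ large, Gronwall's inequality gives $X\lesssim R$. Thus $\|P_Rv\|^2\lesssim R^{1-2s}$, and $v\in L^\infty H^{s-1,0}$ for every $s$. Continuity in time follows by interpolation.

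Finally, let $\chi=\min((y-1)_+,n)$. Regularising with $P_{<N}$, the equation gives
$$\tfrac d{dt}\|\chi q\|^2=-12\int\chi\chi'\,q\,Dq .$$
So $\|\chi q(t)\|\le\|yq_0\|+6\int_0^t\|Dq\|$. Letting $n\to\infty$ proves (c). ∎

## 5. The global relation

Let the data be regular. By Theorem 1(c) and
$$\|f\|_{L^1_yH^1_x}\lesssim\|\langle y\rangle f\|^{3/5}\|f\|_{H^{5/2,0}}^{2/5},$$
we have $q\in C_t(L^1_yH^1_x)$. Hence $S(t)$ exists in norm and is unitary. By Duhamel's formula it is a Lipschitz function of $q(t)\in L^1_yL^\infty_x$.

*Proof of Theorem 2(a).* Let $p=Dq$. The equation gives $p^\epsilon_y\in C_t^\infty H^{s,0}$ for all $s$. Since $q^\epsilon_{yy}=p^\epsilon_{xy}$, interpolation gives the same for $q^\epsilon_y=p^\epsilon_x$. Therefore $q^\epsilon,p^\epsilon\in C_t^\infty(H^1_yH^s_x)$.

Form $\mathsf A,\mathsf B,\Psi$ and $S^\epsilon$ from $q^\epsilon,p^\epsilon$. Let $V_y(t)$ be the propagator of $\mathsf B$ at height $y$, so that $V_0=V^\epsilon$. By the usual energy estimates, these propagators are unitary and preserve every $H^s(\mathbb R)$.

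Direct computation gives
$$\mathsf A_t-\mathsf B_y+[\mathsf A,\mathsf B]=-i\mathsf r,\qquad \mathsf r=3\partial_x\big((q^\epsilon)^2-(q^2)^\epsilon\big).$$
Since $q\in C_tH^{2,0}$, we have $\delta_\epsilon:=\int_0^t\|\mathsf r\|_{L^1_yL^\infty_x}\to0$.

On smooth vectors,
$$\partial_y\big[\Psi^{-1}(\Psi_t-\mathsf B\Psi)\big]=-i\Psi^{-1}\mathsf r\Psi .$$
Integrate this in $y$, and then integrate $\partial_t(V_y^{-1}\Psi V_0)$ in $t$. The result is
$$\|\Psi(y,t)V^\epsilon(t)-V_y(t)\Psi(y,0)\|\le\delta_\epsilon. \tag{15}$$

As $y\to\infty$, the coefficients $q^\epsilon,p^\epsilon$ tend to zero in $H^s_x$, locally uniformly in time. So $V_y(t)\to e^{-4t\partial^3}$ in the norm of operators $H^1\to L^2$. By density, $e^{iy\partial^2}V_y(t)e^{-iy\partial^2}\to e^{-4t\partial^3}$ strongly on $L^2$.

Multiply (15) by $e^{iy\partial^2}$ and let $y\to\infty$:
$$\|S^\epsilon(t)V^\epsilon(t)-e^{-4t\partial^3}S^\epsilon(0)\|\le\delta_\epsilon .$$
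Since $S^\epsilon\to S$ in norm, (a) follows. ∎

## 6. The inverse problem

Fix $t$. We use only that $q$ is real and that
$$q\in L^1_yH^1_x,\qquad \iint|l|^{-1}|\hat q(l,y)|^2\,dl\,dy<\infty. \tag{16}$$
The second property follows from $\|\hat q\|^2_{L^2_y}\le2|l|\,\|y\hat q\|_{L^2_y}\|\widehat{Dq}\|_{L^2_y}$.

In this section $\mathcal H^2$ and $\mathcal H^\infty$ are the Hardy spaces of the upper half $k$-plane, vector-valued where appropriate.

### Reformulation

The *symbol* of an HS operator $M$ is
$$n(x,k)=\int M(x,x+s)e^{iks}\,ds .$$
By the Paley–Wiener theorem, $M$ is upper exactly when $n\in\mathcal H^2(L^2_x)$. It is raising exactly when $\hat n(l,k)=0$ for $l<0$.

Let $\Pi_\pm$ be the projections onto $\pm l>0$, and let $e_k(y)$ be the multiplier $e^{il(l+2k)y}$. For $\operatorname{Im}k\ge0$, define
$$\mathcal E_k\varphi(y)=e_k(y)\Pi_+\varphi,$$
$$\mathcal G_kf(y)=\int_0^ye_k(y-\eta)\Pi_+f(\eta)\,d\eta-\int_y^\infty e_k(y-\eta)\Pi_-f(\eta)\,d\eta .$$
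These map $L^2_x$ and $L^1_yL^2_x$, respectively, into $C_b([0,\infty);L^2_x)$ with norm at most $1$. For fixed $y$ they are strongly continuous in $k$, and holomorphic for $\operatorname{Im}k>0$.

Given an HS operator $M_0$, set
$$I+M(y)=\Psi(y)(I+M_0)e^{iy\partial^2}. \tag{17}$$
Then $\check M=e^{iy\partial^2}Me^{-iy\partial^2}$ solves
$$\check M=M_0+\int_0^yA(I+\check M),\qquad A=-ie^{iy\partial^2}qe^{-iy\partial^2}.$$
By Plancherel in $k$, $\|\int_JA\|_{HS}^2\lesssim\int_J\int|l|^{-1}|\hat q|^2$ for each interval $J$. The Dyson series therefore shows that $\check M(y)$ is HS and converges in HS norm to $S(I+M_0)-I$.

Take symbols term by term. For almost every real $k$, the symbol $n(y,k)\in L^2_x$ of $M(y)$ solves
$$\hat n_y=il(l+2k)\hat n-i\,\widehat{q(1+n)}. \tag{18}$$
Moreover, $S(I+M_0)-I$ is raising exactly when, for almost every real $k$,
$$n=\mathcal E_k\varphi-i\mathcal G_k(q+qn) \tag{19}$$
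for some $\varphi=\varphi(k)$. In that case one may take $\varphi=n(0,k)$.

### Two lemmas

**Lemma 7.** *Let $k\in\mathbb C$, and let $n\in C_b([0,\infty);L^2_x)$ solve $\hat n_y=il(l+2k)\hat n-i\widehat{qn}$.*

*(i) If $n(0)=0$, then $n=0$.*

*(ii) If $\operatorname{Im}k\ge0$ and $n=\mathcal E_k\varphi-i\mathcal G_k(qn)$, then $\sup_y\|n(y)\|\le C\|n(0)\|$, where $C$ depends only on $q$.*

*Proof.* Choose $\delta>0$ so that $\int_J\|q\|_{L^\infty_x}\le\frac12$ on every interval $J=[y_1,y_2]$ of length $2\delta$.

For $\lambda\ge0$, the function $e^{-\lambda y}\hat n$ solves an equation whose coefficient has real part $-\lambda-2l\operatorname{Im}k$. Integrate from $y_1$ for those $l$ where this is nonpositive, and from $y_2$ for the others. Absorbing the potential term gives
$$\|n(y)\|\le2e^{\lambda(y-y_1)}\|n(y_1)\|+2e^{-\lambda(y_2-y)}\|n(y_2)\|,\qquad y\in J. \tag{20}$$
Letting $\lambda\to\infty$ and iterating proves (i).

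Now apply (20) on the first half of successive intervals, with $\lambda$ large. By induction on $j$, for every $\epsilon>0$,
$$\sup_{[0,j\delta]}\|n\|\le C_{j,\epsilon}\|n(0)\|+\epsilon\sup_{[0,\infty)}\|n\| .$$
Choose $j$ with $\int_{j\delta}^\infty\|q\|_{L^\infty_x}\le\frac12$. The integral equation, restarted at $j\delta$, gives $\sup_{y\ge j\delta}\|n\|\le2\|n(j\delta)\|$. Taking $\epsilon=\frac14$ proves (ii). ∎

Let $w=|q|^{1/2}$ and $w'=-i\operatorname{sgn}(q)|q|^{1/2}$. Both lie in $L^2_yL^\infty_x$. Define $B(k)=w\mathcal G_kw'$ on $L^2(\Omega)$.

**Lemma 8.** *For each $\epsilon>0$ we can write $B=B_1+B_2$, with $\|B_1\|\le\epsilon$ and $B_2$ bounded in HS norm. Both terms are holomorphic for $\operatorname{Im}k>0$ and continuous, in these norms, for $\operatorname{Im}k\ge0$. For large $|k|$, the inverse $(I-B(k))^{-1}$ exists and is uniformly bounded.*

*Proof.* By (16), we can approximate $w$ and $w'$ in $L^2_yL^\infty_x$ by bounded, compactly supported functions. Then delete the region $|y-\eta|<\delta$ from $\mathcal G_k$. Both changes are small in operator norm, uniformly in $k$. Call the resulting operator $B_2$.

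The convolution kernel of $\mathcal G_k$ is
$$\frac{1}{2\pi\sqrt y}\,\mathrm{Fr}\Big(\frac{x+2ky}{\sqrt y}\Big)\quad(y>0),\qquad -\frac1{2\pi\sqrt{|y|}}\,\overline{\mathrm{Fr}\Big(\frac{x+2\bar ky}{\sqrt{|y|}}\Big)}\quad(y<0),$$
where $\mathrm{Fr}(z)=\int_0^\infty e^{is^2+isz}\,ds$. By van der Corput's lemma, $\mathrm{Fr}$ is bounded on $\operatorname{Im}z\ge0$. Rotating the contour by $\pi/4$ shows that it is entire and tends to $0$ as $\operatorname{Re}z+\operatorname{Im}z\to+\infty$.

This gives the claims about $B_2$. Since $\epsilon$ is arbitrary, $B$ is compact and norm continuous, and the claims about $B_1$ follow.

Split $B$ into its parts with $y>\eta$ and $y<\eta$. By the same approximation, the first tends to $0$ in norm as $|k|\to\infty$ with $\operatorname{Re}k\ge0$. The second does so with $\operatorname{Re}k\le0$.

Each part is a Volterra operator in $y$. Its $j$-th power has norm at most $\|q\|_{L^1_yL^\infty_x}^j/(j-1)!$. So each part has a uniformly bounded resolvent at $1$, and the last claim follows. ∎

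### Proof of Theorem 2(b)

**Step 1: boundary values compensate for every cokernel.** Fix $k$ with $\operatorname{Im}k\ge0$. Suppose $u$ is orthogonal to the ranges of both $I-B(k)$ and $w\mathcal E_k$.

Put $n=\mathcal G_k^*(wu)$. Then $u=\overline{w'}n$, so $wu=iqn$. Hence $n$ solves the equation of Lemma 7 with parameter $\bar k$. Also $\Pi_-n(0)=0$ by the form of $\mathcal G_k^*$, and $\Pi_+n(0)=\mathcal E_k^*(wu)=0$. Lemma 7(i) gives $n=0$, so $u=0$.

Since $I-B(k)$ is Fredholm of index zero, there is a finite-rank $\Gamma:L^2(\Omega)\to L^2_x$ such that
$$T_\Gamma(k)=I-B(k)-w\mathcal E_k\Gamma$$
is invertible at this $k$. Indeed, choose $\Gamma$ so that $w\mathcal E_k\Gamma$ maps the kernel of $I-B(k)$ onto a complement of its range, and let $\Gamma$ vanish on the orthogonal complement of that kernel.

**Step 2: a holomorphic choice.** We use the following facts about the regularised determinant [13, Ch. 9]. For HS operators $C$, both $\det_2(I-C)$ and $\det_2(I-C)(I-C)^{-1}$ extend to entire functions of $C$ that are bounded on bounded sets. The determinant is nonzero exactly when $I-C$ is invertible. Its modulus is then bounded below in terms of $\|C\|_{HS}$ and $\|(I-C)^{-1}\|$.

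Take $\epsilon=\frac12$ in Lemma 8, and put
$$d_\Gamma(k)=\det{}_2\big((I-B_1(k))^{-1}T_\Gamma(k)\big).$$
Then $d_\Gamma$ and $d_\Gamma T_\Gamma^{-1}$ lie in $\mathcal H^\infty$ and are continuous up to the real axis. For $\Gamma=0$, Lemma 8 shows that $|d_0|$ is bounded below for large $|k|$.

By Step 1 and compactness, there are finitely many $\Gamma_j$ with $\inf_k\sum_j|d_{\Gamma_j}(k)|>0$. Carleson's corona theorem [14] says that for such a family there are $\alpha_j\in\mathcal H^\infty$ with $\sum\alpha_jd_{\Gamma_j}=1$.

**Step 3: the eigenfunction.** Let $b=-i\mathcal G_kq$. By (16) and Plancherel, $b(y,\cdot)$ is bounded in $\mathcal H^2(L^2_x)$ uniformly in $y$. So $wb\in\mathcal H^2(L^2(\Omega))$. Define
$$u_j=\alpha_jd_{\Gamma_j}T_{\Gamma_j}^{-1}(wb),\qquad u=\sum u_j,\qquad\varphi=\sum\Gamma_ju_j,$$
$$n=b+\mathcal E_k\varphi+\mathcal G_k(w'u).$$
Since $\sum T_{\Gamma_j}u_j=wb$, we have $wn=u$. Thus $n$ solves (19), and $n(y,\cdot)$ is bounded in $\mathcal H^2(L^2_x)$ uniformly in $y$.

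By strong continuity, its boundary values also solve (19). The operator $M_0$ with symbol $n(0,\cdot)$ therefore satisfies (b). ∎

### Proof of Theorem 2(c)

**Step 1: $M(y)$ is upper.** Let $M_0$ be any operator as in (b), and define $M(y)$ by (17). Let $\nu$ be its symbol minus the solution just constructed. Then $\varphi=\nu(0,\cdot)$ lies in $\mathcal H^2$, and $\nu=\mathcal E_k\varphi-i\mathcal G_k(q\nu)$ for almost every real $k$.

Since $d_0$ is a nonzero $\mathcal H^\infty$ function, it is nonzero almost everywhere on the real axis. There,
$$\nu=\mathcal E_k\varphi+\mathcal G_kw'(I-B(k))^{-1}w\mathcal E_k\varphi .$$
This formula continues $\nu$ meromorphically to the upper half-plane as a solution of the same equation, with $d_0\nu(y,\cdot)\in\mathcal H^2$.

The $\mathcal H^2$ function $d_0(\nu(0,\cdot)-\varphi)$ has zero boundary values. So $\nu(0,k)=\varphi(k)$ throughout. Lemma 7(ii) now gives
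$$\|\nu(y,k)\|\le C\|\varphi(k)\| .$$
The poles are therefore removable, and $\nu(y,\cdot)$ is bounded in $\mathcal H^2$ uniformly in $y$. The same then holds for the symbol $n$ of $M(y)$. In particular $M(y)$ is upper, and $n$ solves (18) for $\operatorname{Im}k>0$.

**Step 2: the Marchenko equation.** An upper HS operator is a Volterra operator with square-integrable kernel. So $I+M(y)$ is invertible, and its inverse minus $I$ is again upper and HS.

Since $\Psi$ is unitary, (17) gives $I+F=[(I+M)^*(I+M)]^{-1}$. Hence
$$(I+M)(I+F)=(I+M^*)^{-1}.$$
The right side minus $I$ has kernel supported in $x'<x$. This is (2).

If $\Delta$ is the difference of two solutions of (2), then
$$0=\langle\Delta(I+F),\Delta\rangle_{HS}=\|\Delta(I+M)^{-1}\|_{HS}^2 .$$
So the solution is unique.

**Step 3: recovery of $q$.** At $k=i\lambda$, equation (18) reads
$$2\lambda n_x=q+qn+n_{xx}-in_y .$$
The uniform $\mathcal H^2$ bound gives $\sup_y\|n(y,i\lambda)\|\lesssim\lambda^{-1/2}$. So $2\lambda n_x\to q$ in $\mathcal D'(\Omega)$, which is (3). ∎
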